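\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ter}{\operatorname{end}}

\title{Faithful Traces of Cellular Automata:\\ the Commuting Powers Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A trace of a cellular automaton (CA) records the successive states of a fixed window of cells. It is faithful when this record determines the whole configuration. Up to conjugacy, the faithful traces of reversible CA on a subshift are the subshifts that can commute with it. Boyle's Commuting Powers Conjecture asserts that all sufficiently large powers of any two mixing subshifts of finite type can commute. We disprove it: for distinct primes $p$ and $p'$, no power of the full shift on $p$ letters can commute with a power of the full shift on $p'$ letters. We give a congruence that every commuting pair must satisfy, and we settle the problem for two full shifts when one of the alphabets has even size. We also prove that the logarithms of any two Perron numbers greater than $1$ are the entropies of two commuting mixing subshifts of finite type.
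\end{abstract}

\section*{Introduction}

A one-dimensional cellular automaton (CA) updates a row of cells, all at once and all with the same local rule. An observer who sees only a bounded window of the row records a sequence of words. The set of all possible records is a subshift, called a trace of the CA.

Cervelle, Formenti and Guillon~\cite{CFG07,CFG10} asked which subshifts arise in this way, and how much of the system can be recovered from them. On the first point they found a great deal of freedom. For instance, a subshift of finite type (SFT) agrees with some trace after finitely many steps as soon as it includes the orbits of a map on letters. Their automata may erase information, however, so the observer need not be able to reconstruct the configuration.

In this paper we consider traces that do allow this reconstruction, which we call \emph{faithful}. The reversible CA that have one are the expansive ones, and little is known about which traces they can have~\cite{KST14}. In the space-time diagram of such a CA, any row determines everything, and so does any wide enough column. Space and time therefore play the same role, and the question becomes a classical one in symbolic dynamics: \emph{which SFT can commute?}

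For CA on onesided configurations, strong arithmetic restrictions are known \cite{BlM97,BFF97,BM00,Nas02}. The twosided case looks different, since Nasu~\cite{Nas95} found commuting mixing SFT whose Perron values generate different number fields. Orbits of small period do give obstructions, but these are sensitive to taking powers. Boyle conjectured that, for any two mixing SFT, all sufficiently large powers can commute. This is the Commuting Powers Conjecture of his problem list~\cite[Section~13]{Boy08}.

We prove that the conjecture is false, already for the two simplest SFT: \emph{no power of the full $2$-shift can commute with a power of the full $3$-shift}. The same holds for any two distinct primes (Theorem~\ref{t:primes}). Here is the reason in the first case. Start a CA on $3^i$ letters from a uniformly random configuration. A faithful trace turns out to be a Markov chain, and the probability of following any given cycle is a power of $3$. Modulo $2$, the transition matrix then behaves like the adjacency matrix, which must therefore have the eigenvalue $1$ modulo $2$. A full shift on an even alphabet has no such eigenvalue. Theorem~\ref{t:det} gives the resulting congruence for arbitrary mixing SFT.

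Two constructions show how far such obstructions can go. First, large powers of any two full shifts on even alphabets can commute. So when one alphabet has even size, parity is the only obstruction (Theorem~\ref{t:class}). Second, entropy imposes no restriction: any two positive entropies of mixing SFT are the entropies of a commuting pair (Theorem~\ref{t:entropy}).
\smallskip

Sections~\ref{s:defs} and~\ref{s:faithful} set up the problem. Sections~\ref{s:markov} and~\ref{s:obs} prove the obstructions. Sections~\ref{s:full} and~\ref{s:entropy} contain the two constructions. The proofs of three elementary lemmas are given in the appendix.

\section{Definitions}\label{s:defs}

We refer to~\cite{LM95} for the standard facts of this section. Intervals of cells are intervals of integers.

\paragraph{\em Subshifts.}
A \emph{system} $(X,S)$ is a compact metrizable space together with a homeomorphism. Two systems are \emph{conjugate} if a homeomorphism intertwines them. For a finite alphabet $A$, the \emph{shift} on $A^\Z$ is given by $\sigma(x)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed set $\Sigma=\sigma(\Sigma)$, regarded as the system $(\Sigma,\sigma)$. Its $i$th \emph{power} $\Sigma^i$ is the system $(\Sigma,\sigma^i)$, for $i\ge1$. We write $\Omega_m$ for the full shift on $m$ letters, so that $\Omega_m^i$ is conjugate to $\Omega_{m^i}$.

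\paragraph{\em Finite type.}
Let $B$ be the adjacency matrix of a finite directed graph, possibly with multiple edges. The bi-infinite paths of the graph form the \emph{edge shift} $\Sigma_B$, and $\Sigma_B^i$ is conjugate to $\Sigma_{B^i}$. An \emph{SFT} is a system conjugate to an edge shift. It is \emph{mixing} if $B$ can be chosen primitive. The polynomial $\det(I-tB)$ is the inverse of the zeta function, so
\[D(\Sigma_B)=\det(I-B)\]
is a conjugacy invariant. For example, $D(\Omega_n)=1-n$.

The entropy of $\Sigma_B$ is $\log\lambda$, where the \emph{Perron value} $\lambda$ is the spectral radius of $B$. By a theorem of Lind~\cite{Lin84}, the spectral radii of primitive nonnegative integer matrices are exactly the \emph{Perron numbers}: the real algebraic integers $\lambda\ge1$ that exceed the modulus of each of their other conjugates.

\paragraph{\em Cellular automata and traces.}
A \emph{reversible CA on} a subshift $\Gamma$ is a homeomorphism $F$ of $\Gamma$ that commutes with $\sigma$. Both $F$ and $F^{-1}$ are then given by local rules~\cite{Hed69}. When $\Gamma$ is not a full shift, $F$ is a partial CA in the sense of~\cite{CFG10}. The \emph{bitrace} of width $w$ of $F$ is the image of $\Gamma$ under
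\[x\longmapsto\bigl(F^j(x)_{[0,w)}\bigr)_{j\in\Z}.\]
The bitrace is \emph{faithful} if this map is injective.

\paragraph{\em Measures.}
Let $(X,S)$ be conjugate to a subshift. An invariant probability measure is \emph{$S$-Markov} if some conjugacy to a subshift turns it into a Markov chain of finite order. The following well-known fact says that the choice of conjugacy does not matter.

\begin{lemma}\label{l:conj}
The image of a stationary Markov chain of finite order under a conjugacy of subshifts is a Markov chain of finite order.
\end{lemma}

A mixing SFT has a unique invariant measure of maximal entropy, its \emph{Parry measure}~\cite{Par64}. This measure is Markov and has full support. On $\Sigma_B$, it gives the cylinder of a path of $k$ edges from $s$ to $s'$ the mass
\begin{equation}\label{e:parry}
l(s)\,\lambda^{-k}\,r(s'),
\end{equation}
where $l$ and $r$ are positive left and right eigenvectors of $B$, with entries in $\Q(\lambda)$ and $l\cdot r=1$. On a full shift it is the uniform Bernoulli measure.

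\section{Faithful traceability}\label{s:faithful}

\begin{definition}[Faithful traceability]
A subshift $\Sigma$ is \emph{faithfully traceable over} $\Gamma$ if it is conjugate to a faithful bitrace of some reversible CA on $\Gamma$.
\end{definition}

\paragraph{\em Commuting subshifts.}
Following~\cite{Boy08}, we say that $\Gamma$ and $\Sigma$ \emph{can commute} if there are commuting homeomorphisms $S,T$ of a space $X$ such that $(X,S)$ is conjugate to $\Gamma$ and $(X,T)$ is conjugate to $\Sigma$. We call $(X,S,T)$ a \emph{realization} of $(\Gamma,\Sigma)$.

\begin{proposition}\label{p:equiv}
$\Sigma$ is faithfully traceable over $\Gamma$ if and only if $\Gamma$ and $\Sigma$ can commute.
\end{proposition}
\begin{proof}
A faithful bitrace of $F$ is conjugate to $(\Gamma,F)$, so $(\Gamma,\sigma,F)$ is a realization. Conversely, identify $(X,S)$ with $\Gamma$, so that $T$ is a reversible CA. Let $\phi$ be a conjugacy from $(\Gamma,T)$ to $\Sigma$. The letter $\phi(x)_0$ depends only on a finite window of $x$, and the bitrace of that width is faithful.
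\end{proof}

\paragraph{\em Onesided automata.}
Consider a positively expansive CA on the onesided full shift with $m$ letters. Its entropy is $\log n$ for an integer $n$ that has the same prime factors as $m$~\cite{BlM97,BFF97}. The same is true of expansive reversible CA on that space~\cite{BM00,Nas02}. For twosided shifts, Boyle proposed that nothing of this kind survives.

\begin{conjecture}[Commuting Powers Conjecture~\cite{Boy08}]\label{c:boyle}
If $\Gamma$ and $\Sigma$ are mixing SFT of positive entropy, then $\Gamma^i$ and $\Sigma^j$ can commute for all sufficiently large $i$ and $j$.
\end{conjecture}

\paragraph{\em Space-time diagrams.}
Let $X\subset A^{\Z^2}$ be closed and invariant under translations. We say that $X$ is \emph{crosswise deterministic}, with constant $c\ge1$, if for $x\in X$:
\begin{itemize}
\item the letters $x_{i,j+1}$ and $x_{i,j-1}$ are functions of $x_{[i-c,i+c]\times\{j\}}$;
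\item the letters $x_{i+1,j}$ and $x_{i-1,j}$ are functions of $x_{\{i\}\times[j-c,j+c]}$.
\end{itemize}
This property is preserved by the rotations and reflections of $\Z^2$.

Every realization $(X,S,T)$ can be put in this form, with $S$ the horizontal shift and $T$ the vertical one; compare~\cite{Nas95,BL97}. Indeed, let $A$ be a finite clopen partition of $X$ that refines the partitions by the central letter of $\Gamma$ and by the central letter of $\Sigma$. Code a point $x$ by letting $x_{i,j}$ be the atom that contains $S^iT^jx$. Each row determines $x$, and so does each column. The constant $c$ then exists by compactness.

\section{Markov traces}\label{s:markov}

In this section $X$ is crosswise deterministic with constant $c$, the probability measure $\mu$ is invariant under $S$ and $T$, and $x$ is a random point of law $\mu$. We show that if the rows of $x$ are Markov chains, then so are its columns. For $U,W\subset\Z^2$ with $U$ finite, $H(U\mid W)$ denotes the conditional entropy of $x_U$ given $x_W$.

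\paragraph{\em Corners.}
When a half-strip grows by one column, only the two ends of the new column are undetermined. For $k\ge2c$, put
\[W_k=(-\infty,0]\times[0,k],\qquad U_k=\{1\}\times(k-c,k],\qquad V=\{1\}\times[0,c).\]
The half-strip $W_k$ is the intersection of the two quadrants
\[Q^-_k=(-\infty,0]\times(-\infty,k]\qquad\text{and}\qquad Q^+=(-\infty,0]\times[0,+\infty).\]
The next lemma is a symbolic counterpart of the product structure of conditional measures found by Einsiedler and Katok~\cite{EK03} for actions of higher rank. Comparing the entropies of regions of a space-time diagram goes back to Milnor~\cite{Mil88}.

\begin{lemma}\label{l:corner}
Let $k\ge2c$.
\begin{enumerate}
\item Given $x_{W_k}$, the patterns $x_{U_k}$ and $x_V$ are independent.
\item The law of $x_{U_k}$ given $x_{W_k}$ equals its law given $x_{Q_k^-}$. The law of $x_V$ given $x_{W_k}$ equals its law given $x_{Q^+}$.
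\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the entropy of $S$ for $\mu$. The process $(x_{\{i\}\times[0,k]})_{i\in\Z}$ determines $x$, so its entropy rate is $h$, whatever the value of $k$. The letters in $\{1\}\times[c,k-c]$ are functions of $x_{W_k}$. Hence
\begin{equation}\label{e:strip}
H(U_k\cup V\mid W_k)=h\qquad\text{for every }k\ge2c.
\end{equation}
Put $u_k=H(U_k\mid W_k)$ and $v_k=H(V\mid W_k)$. By invariance, $u=H(U_k\mid Q_k^-)$ does not depend on $k$. By invariance and martingale convergence, $u_k$ decreases to $u$, and $v_k$ decreases to $v=H(V\mid Q^+)$. Equation~\eqref{e:strip} gives $h\le u_k+v_k$ for all $k\ge 2c$, so $h\le u+v$.

On the other hand, $x_V$ is a function of the letters in $\{0\}\times[-c,2c)$, a subset of $Q_k^-$. So $x_{W_k\cup V}$ is a function of $x_{Q_k^-}$, and the chain rule gives
\[h=v_k+H(U_k\mid W_k\cup V)\ \ge\ v_k+u\ \ge\ v+u\ \ge\ h.\]
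Therefore $v_k=v$ and $H(U_k\mid W_k\cup V)=u$. Exchanging the top and the bottom of the strip gives $u_k=u$ as well.

If further conditioning does not lower the entropy of a finite random variable, then it does not change its conditional law. Thus $H(U_k\mid W_k\cup V)=u_k$ gives the first claim, and the equalities $u_k=u$ and $v_k=v$ give the second.
\end{proof}

\paragraph{\em From rows to columns.}
A quadrant contains both horizontal and vertical half-strips, so Lemma~\ref{l:corner} lets us pass from one direction to the other. Say that a finite set $U$ is \emph{local over} a set $Q$ if the law of $x_U$ given $x_Q$ is almost surely a function of the letters in some fixed finite subset of $Q$.

\begin{proposition}\label{p:markov}
If $\mu$ is $S$-Markov, then it is $T$-Markov.
\end{proposition}
\begin{proof}
For $i\ge0$, put $Q_i=(-\infty,i]\times(-\infty,0]$ and $E_i=\{i+1\}\times(-c,0]$. By Lemma~\ref{l:conj}, the process $(x_{\{i\}\times[0,2c]})_{i\in\Z}$ is a Markov chain of finite order, so $U_{2c}$ is local over $W_{2c}$. By Lemma~\ref{l:corner}(2) and invariance, each $E_i$ is local over $Q_i$.

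Every letter of $x_{Q_{i+1}}$ is a function of finitely many letters of $x_{Q_i\cup E_i}$. By induction, every letter of $x_{Q_i}$ is a function of finitely many letters of $x_{Q_0\cup E_0\cup\dots\cup E_{i-1}}$. Write the law of $(x_{E_0},\dots,x_{E_{c-1}})$ given $x_{Q_0}$ as a product of $c$ successive conditional probabilities. Each factor involves only finitely many letters of $x_{Q_0}$. So $E=E_0\cup\dots\cup E_{c-1}$ is local over $Q_0$.

Now let $C=(-c,0]\times\{1\}$. The pattern $x_C$ is a function of the letters in $(-2c,c]\times\{0\}$, a finite subset of $Q_0\cup E$. Hence $C$ is local over $Q_0$. A Markov chain read backwards is still a Markov chain, so the mirror argument shows that $C'=[0,c)\times\{1\}$ is local over $Q'=[0,+\infty)\times(-\infty,0]$. Choose $k\ge2c$ such that the two finite subsets witnessing these facts lie in $[-k,k]\times[-k,0]$.

Apply Lemma~\ref{l:corner}, rotated by a quarter turn, to the half-strip $W=[0,k]\times(-\infty,0]$. The two ends of the next row $[0,k]\times\{1\}$ are $C'$ and $C+(k,0)$. Given $x_W$, their patterns are independent, and their laws are those given $x_{Q'}$ and $x_{Q_0+(k,0)}$ respectively. Both laws therefore depend only on $x_{[0,k]\times[-k,0]}$. The rest of the row is a function of $x_{[0,k]\times\{0\}}$. So the process $(x_{[0,k]\times\{j\}})_{j\in\Z}$ is a Markov chain of order at most $k+1$. The map sending $x$ to this sequence is a conjugacy from $(X,T)$ to a subshift.
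\end{proof}

\section{Obstructions}\label{s:obs}

From now on $(X,S,T)$ is a realization of two mixing SFT $\Gamma$ and $\Sigma$. Let $\lambda$ be the Perron value of $\Gamma$ and $\mu$ the Parry measure of $S$. Since $\mu$ is the unique measure of maximal entropy of $S$, it is $T$-invariant. By Proposition~\ref{p:markov} it is $T$-Markov. It need not be the Parry measure of $T$.

\paragraph{\em Weights.}
Take the words of $\Sigma$ of a large length as vertices. Then $(X,T)$ becomes the shift on the bi-infinite vertex sequences of a graph with a $0$--$1$ matrix $B$, and $\mu$ becomes a stationary Markov chain of order $1$. We write $[\gamma]$ for the cylinder of a path $\gamma$ in this graph. The transition matrix is $P_{ab}=\mu[ab]/\mu[a]$. Since $\mu$ has full support, $P_{ab}>0$ exactly when $B_{ab}=1$. By~\eqref{e:parry}, every clopen set has its measure in $\Q(\lambda)$, so the entries of $P$ lie in $\Q(\lambda)$.

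The \emph{weight} of a path is the product of the entries of $P$ along it. A \emph{cycle} is a closed path, not necessarily simple. Weights of cycles are classical invariants of Markov chains~\cite{Kri83,PS84}.

Let $R_\lambda=\mathcal O[1/\lambda]$, where $\mathcal O$ is the ring of integers of $\Q(\lambda)\subset\R$. An element $w$ of $\Q(\lambda)$ is a unit of $R_\lambda$ if and only if $|w|=1$ for every nonarchimedean absolute value on $\Q(\lambda)$ such that $|\lambda|=1$.

\begin{lemma}\label{l:unit}
The weight of every cycle is a positive unit of $R_\lambda$.
\end{lemma}
\begin{proof}
Fix a nonarchimedean absolute value with $|\lambda|=1$, and a presentation of $(X,S)$ as an edge shift. By~\eqref{e:parry}, there is a constant $M$ such that the cylinder $Z$ of any path of this edge shift satisfies
\[M^{-1}\le|\mu(Z)|\le M.\]
Every clopen set $Y$ is a finite disjoint union of such cylinders, so $|\mu(Y)|\le M$ by the ultrametric inequality.

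Now let $\gamma$ be a cycle of the graph of $T$, based at $a$ and of weight $w$. Since $\mu[\gamma^n]=\mu[a]\,w^n$ stays bounded in absolute value, we have $|w|\le1$.

If $\alpha$ is a path ending at $a$ and $\beta$ a path starting at $a$, the Markov property gives
\[\mu[\alpha\gamma^n\beta]=w^n\,\mu[\alpha\beta].\]
Every clopen subset $Y$ of $[\gamma^n]$ is a finite disjoint union of suitably placed cylinders $[\alpha\gamma^n\beta]$. Hence $|\mu(Y)|\le M|w|^n$. But the nonempty open set $[\gamma^n]$ contains one of the cylinders $Z$ above. So $M^{-1}\le M|w|^n$ for every $n$, and $|w|\ge1$.
\end{proof}

\paragraph{\em Determinants.}
Let $J_\lambda$ be the ideal of $R_\lambda$ generated by the elements $u-1$, where $u$ ranges over the positive units. Define $\delta(\lambda)\in\N$ by $J_\lambda\cap\Z=\delta(\lambda)\Z$.

For an integer $m\ge1$, the positive units of $R_m=\Z[1/m]$ are generated by the prime factors of $m$. Hence
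\[\delta(m)=\gcd\{\,p-1 : p\text{ prime},\ p\mid m\,\},\]
because this gcd is prime to $m$. In particular $\delta(1)=0$, $\delta(m^i)=\delta(m)$ and $m\equiv1\pmod{\delta(m)}$. Moreover $\delta(m)=1$ when $m$ is even, and $\delta(m)$ is even when $m$ is odd.

\begin{theorem}\label{t:det}
Let $\Gamma$ and $\Sigma$ be mixing SFT that can commute, and let $\lambda$ be the Perron value of $\Gamma$. Then $\delta(\lambda)$ divides $D(\Sigma)$.
\end{theorem}
\begin{proof}
Expanding the determinant gives
\[\det(I-P)=\sum_{\mathcal C}(-1)^{\#\mathcal C}\prod_{\gamma\in\mathcal C}\operatorname{weight}(\gamma),\]
where $\mathcal C$ ranges over the sets of pairwise vertex-disjoint simple cycles of the graph. The same formula with all weights replaced by $1$ gives $\det(I-B)$. By Lemma~\ref{l:unit}, the two determinants are congruent modulo $J_\lambda$. The first one is zero because $P$ is stochastic. So the integer $D(\Sigma)=\det(I-B)$ belongs to $J_\lambda$.
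\end{proof}

\begin{corollary}\label{c:parity}
If $\Omega_m$ and $\Omega_n$ can commute, then $\delta(m)\mid n-1$ and $\delta(n)\mid m-1$. In particular, $m$ and $n$ have the same parity. Hence no power of $\Omega_2$ can commute with a power of $\Omega_3$, and Conjecture~\ref{c:boyle} is false.
\end{corollary}

The failure is not limited to full shifts.

\begin{example}
Let $\Gamma$ be a mixing SFT whose Perron value $\lambda$ is a positive power of $1+\sqrt2$. Then $R_\lambda=\Z[\sqrt2]$, and its positive units are the powers of $1+\sqrt2$. So $J_\lambda=(\sqrt2)$ and $\delta(\lambda)=2$. No power of $\Gamma$ is faithfully traceable over a full shift on an even alphabet.
\end{example}

\begin{example}
Every mixing SFT $\Sigma=\Sigma_B$ with $D(\Sigma)\ne0$ belongs to a counterexample. Choose a prime $\ell$ that does not divide $D(\Sigma)$, and a prime $p\equiv1\pmod\ell$. If $j$ is a power of $\ell$, then $I-B^j\equiv(I-B)^j\pmod\ell$, so $\ell$ does not divide $D(\Sigma^j)$. For these $j$, no power of $\Omega_p$ can commute with $\Sigma^j$.
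\end{example}

\paragraph{\em Prime alphabets.}
Corollary~\ref{c:parity} does not separate $\Omega_9$ from $\Omega_5$. To do so we use both directions at once. Assume that $\Gamma=\Omega_m$ and $\Sigma=\Omega_n$, and let $\nu$ be the Parry measure of $T$. By symmetry, $\nu$ is $S$-Markov and gives weights to the cycles of a graph for $S$.

Let $\Delta_\mu$ be the group generated by the quotients of the $\mu$-weights of two cycles of equal length, as in~\cite{Kri83}, and define $\Delta_\nu$ likewise. By Lemma~\ref{l:unit}, they are groups of positive units of $\Z[1/m]$ and $\Z[1/n]$ respectively. Congruences modulo a power of a prime $\ell$ are understood in the ring $\Z_{(\ell)}$ of rationals with denominator prime to $\ell$.

\begin{lemma}\label{l:transfer}
Let $q>1$ be a power of a prime $\ell$ that does not divide $m$. Suppose that every element of $\Delta_\mu$ is congruent to $1$ modulo $q$. Then $\ell$ does not divide $n$, and every element of $\Delta_\nu$ is congruent to $1$ modulo $q$.
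\end{lemma}
\begin{proof}
We first show that $\mu\equiv\nu\pmod q$ on clopen sets. The vertices of the graph of $T$ are all the words of some length $k$ on $n$ letters. Each vertex has $n$ successors, and there is exactly one path of length $k$ from any vertex to any vertex. Let $o$ be a vertex with a loop, and $\theta$ the weight of this loop. By Lemma~\ref{l:unit}, $\theta$ is a unit of $\Z_{(\ell)}$.

Let $f(a)$ be the weight of the path of length $k$ from $a$ to $o$, and put $P'_{ab}=P_{ab}f(b)/f(a)$. For an edge $ab$, consider the two cycles of length $2k+1$
\[o\rightsquigarrow a\to b\rightsquigarrow o\qquad\text{and}\qquad o\rightsquigarrow a\rightsquigarrow o\to o,\]
where $\rightsquigarrow$ stands for a path of length $k$. The quotient of their weights is $P'_{ab}/\theta$. So $P'$ has entries in $\Z_{(\ell)}$, and $P'\equiv\theta B\pmod q$.

The matrix $P'$ is diagonally conjugate to $P$. It therefore has positive left and right eigenvectors $\kappa$ and $\rho$ for the eigenvalue $1$, each of which we scale to have integer entries with gcd $1$. For every path $a_0\dots a_t$,
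\begin{equation}\label{e:cyl}
\mu[a_0\dots a_t]=\frac{\kappa(a_0)\,P'_{a_0a_1}\cdots P'_{a_{t-1}a_t}\,\rho(a_t)}{\sum_a\kappa(a)\rho(a)}.
\end{equation}
We have $\rho=(P')^k\rho\equiv\theta^kB^k\rho$, and all entries of $B^k$ equal $1$. So the entries of $\rho$ are congruent to each other modulo $q$. As their gcd is $1$, they are prime to $\ell$. The same holds for $\kappa$. Now $\rho=P'\rho$ gives $\theta n\equiv1\pmod q$, so $\ell$ does not divide $n$. There are $n^k$ vertices, so the denominator in~\eqref{e:cyl} is prime to $\ell$, and
\[\mu[a_0\dots a_t]\equiv\theta^tn^{-k}\equiv n^{-k-t}=\nu[a_0\dots a_t]\pmod q.\]
By additivity, $\mu(Y)\equiv\nu(Y)\pmod q$ for every clopen set $Y$.

Finally, let $\gamma$ be a cycle of length $t$, based at $a$, in the graph of $S$. Here $\mu[a]$ is a power of $m$, hence a unit of $\Z_{(\ell)}$. The $\nu$-weight of $\gamma$ is
\[\nu[\gamma]/\nu[a]\equiv\mu[\gamma]/\mu[a]=m^{-t}\pmod q.\]
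This class depends only on $t$, which proves the claim about $\Delta_\nu$.
\end{proof}

\begin{theorem}\label{t:primes}
If $p$ and $p'$ are distinct primes, then no power of $\Omega_p$ can commute with a power of $\Omega_{p'}$.
\end{theorem}
\begin{proof}
Suppose that $m$ is a power of $p$ and $n$ a power of $p'$. Then $\Delta_\mu$ is generated by $p^a$ and $\Delta_\nu$ by $(p')^b$, for some $a,b\ge0$. If $a=0$, Lemma~\ref{l:transfer} applies with $q=p'$ and says that $p'$ does not divide $n$, which is false. So $a\ge1$, and likewise $b\ge1$.

By Lemma~\ref{l:transfer}, every prime power that divides $p^a-1$ also divides $(p')^b-1$. The converse holds by symmetry. Hence $p^a=(p')^b$, a contradiction.
\end{proof}

\section{Traceable full shifts}\label{s:full}

We now build commuting full shifts whose alphabets have different prime factors. They are skew products, and the fiber is Ledrappier's system~\cite{Led78} over the field $\F_p$.

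\paragraph{\em Multiplying edges.}
Let $G$ be a strongly connected graph and $\Pi$ a finite nonempty set of primes. Let $e=(e_p)_{p\in\Pi}$ be a family of functions from the edges of $G$ to the positive integers. We write $G_e$ for the graph obtained by replacing each edge $z$ of $G$ with $\prod_{p\in\Pi}p^{e_p(z)}$ parallel edges.

\begin{proposition}\label{p:skew}
Suppose that there is an integer $K$ such that, for all $p\in\Pi$ and all edges $z$,
\[\max\bigl(e_p(z),e'_p(z)\bigr)<K<e_p(z)+e'_p(z).\]
Then the edge shifts of $G_e$ and $G_{e'}$ can commute.
\end{proposition}
\begin{proof}
Assume first that $\Pi=\{p\}$, and drop the index $p$. Let $R=\F_p[t,t^{-1},(1+t)^{-1}]$. Let $Y$ be the compact space of $\F_p$-linear maps $R\to\F_p$. A unit $\alpha$ of $R$ acts on $Y$ by $(\alpha y)(f)=y(\alpha f)$. For each edge $z$, put
\[\alpha_z=t^{K-e'(z)}(1+t)^{e(z)+e'(z)-K}.\]
This is a monic polynomial of degree $e(z)$, divisible by $t(1+t)$, and it is a unit of $R$. On the product of the edge shift of $G$ with $Y$, define
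\[S(u,y)=(\sigma u,\ \alpha_{u_0}y),\qquad T(u,y)=(\sigma u,\ t^{-K}\alpha_{u_0}y).\]
These homeomorphisms commute, since both compositions send $(u,y)$ to $(\sigma^2u,\ t^{-K}\alpha_{u_0}\alpha_{u_1}y)$.

Label the point $(u,y)$ by the edge $\bigl(u_0;\,y(1),y(t),\dots,y(t^{e(u_0)-1})\bigr)$ of $G_e$. Define $\pi_k\in R$ for $k\in\Z$ by $\pi_0=1$ and $\pi_{k+1}=\pi_k\alpha_{u_k}$. The labels along the $S$-orbit of $(u,y)$ consist of $u$ and of the values of $y$ on the elements
\[\pi_kt^s\qquad(k\in\Z,\ 0\le s<e(u_k)).\]
Those with $k\ge k_0$ are $\pi_{k_0}$ times monic polynomials, one of each degree. So they form a basis of $\pi_{k_0}\F_p[t]$. As $k_0\to-\infty$ these spaces exhaust $R$, because $t(1+t)$ divides every $\alpha_z$. The whole family is therefore a basis of $R$, and any assignment of values on it comes from exactly one $y$. Hence the labelling is a conjugacy from $S$ to the edge shift of $G_e$.

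The substitution $t\mapsto1/t$ is an automorphism of $R$. It sends $t^{-K}\alpha_z$ to
\[t^{K-e(z)}(1+t)^{e(z)+e'(z)-K},\]
which is $\alpha_z$ with $e$ and $e'$ exchanged. So $T$ is conjugate to the edge shift of $G_{e'}$.

For a general $\Pi$, use as fiber the product of the spaces $Y$ for $p\in\Pi$, and act and label in each factor as above.
\end{proof}

\begin{example}
Let $G$ have one vertex and two loops, and take $\Pi=\{2\}$, $e=(3,3)$, $e'=(2,3)$ and $K=4$. Then $\Omega_{12}$ is faithfully traceable over $\Omega_{16}$. So the onesided restriction on prime factors does not extend to twosided shifts.
\end{example}

\paragraph{\em Large powers.}
To apply the proposition, we have to write two given integers as sums with equally many terms. The proof of the next lemma is in the appendix.

\begin{lemma}\label{l:sums}
Let $g\ge2$ be squarefree and let $C\ge1$. There is an integer $L$ with the following property. If $M$ and $N$ are sufficiently large multiples of $g^L$, with $M\equiv N\pmod{\delta(g)}$ and $1/C\le M/N\le C$, then $M$ and $N$ are sums of the same number of terms of the form
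\[\prod_{p\mid g}p^{e_p},\qquad L\le e_p\le2L-2.\]
\end{lemma}

Exponents in this range always satisfy the hypothesis of Proposition~\ref{p:skew}, with $K=2L-1$.

\begin{proposition}\label{p:suff}
Let $m,n\ge2$ satisfy $m\equiv n\pmod{\delta(\gcd(m,n))}$. Then $\Omega_m^i$ and $\Omega_n^j$ can commute for all sufficiently large $i$ and $j$.
\end{proposition}
\begin{proof}
Since $\delta(1)=0$, the hypothesis implies that $m$ and $n$ are not coprime. Let $g$ be the product of their common prime factors. Choose large integers $k$ and $l$ with $n^l\le m^k<n^{l+1}$. Lemma~\ref{l:sums}, with $C=mn$, applies to $(m^k,n^l)$ and to $(m^{k+1},n^{l+1})$. Proposition~\ref{p:skew}, for graphs with one vertex, then gives realizations $(X_1,S_1,T_1)$ of $(\Omega_m^k,\Omega_n^l)$ and $(X_2,S_2,T_2)$ of $(\Omega_m^{k+1},\Omega_n^{l+1})$.

All sufficiently large $i$ and $j$ can be written as $i=ak+b(k+1)$ and $j=a'l+b'(l+1)$, with $a,b,a',b'\ge1$. The maps $S_1^a\times S_2^b$ and $T_1^{a'}\times T_2^{b'}$ on $X_1\times X_2$ realize $(\Omega_m^i,\Omega_n^j)$.
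\end{proof}

In three situations the construction and the obstructions match exactly.

\begin{theorem}\label{t:class}
Let $m,n\ge2$. Consider the statement that $\Omega_m^i$ and $\Omega_n^j$ can commute for all sufficiently large $i$ and $j$.
\begin{enumerate}
\item If $m$ is even, the statement holds if and only if $n$ is even.
\item If $m$ and $n$ are prime powers, it holds if and only if they are powers of the same prime.
\item If every prime factor of $m$ divides $n$, it holds if and only if $n\equiv1\pmod{\delta(m)}$.
\end{enumerate}
In the first two cases, when the statement fails, no two powers can commute.
\end{theorem}
\begin{proof}
In each case the condition is sufficient by Proposition~\ref{p:suff}. The negative assertions in the first two cases are Corollary~\ref{c:parity} and Theorem~\ref{t:primes}. In the third case, Corollary~\ref{c:parity} gives $n^j\equiv n^{j+1}\equiv1\pmod{\delta(m)}$ for large $j$, so $n\equiv1\pmod{\delta(m)}$.
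\end{proof}

The role of parity extends to other SFT.

\begin{corollary}
Let $B$ be a primitive matrix that is nilpotent modulo $2$, and let $m\ge2$. Some power of $\Sigma_B$ is faithfully traceable over some power of $\Omega_m$ if and only if $m$ is even.
\end{corollary}
\begin{proof}
Every $\det(I-B^j)$ is odd, so Theorem~\ref{t:det} excludes odd $m$. Let $m$ be even. By successive state splittings, present $\Omega_m$ by a primitive matrix $B'$ of the same size as $B$. It is nilpotent modulo $2$, because $\det(I-tB')=1-mt$.

The Perron value $\lambda$ of $B$ is greater than $1$. Let $i$ and $j$ tend to infinity with $m^i\le\lambda^j<m^{i+1}$. By the Perron--Frobenius theorem, corresponding entries of $(B')^i$ and $B^j$ tend to infinity and stay within a constant factor of each other. They are eventually divisible by any fixed power of $2$. Apply Lemma~\ref{l:sums} with $g=2$ to each pair of entries, and then Proposition~\ref{p:skew} to the graph that has one edge for each pair of terms.
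\end{proof}

\section{Entropies}\label{s:entropy}

Theorem~\ref{t:det} involves all the eigenvalues of $\Sigma$, not only the largest. In this section we show that this is unavoidable: the entropies of two commuting mixing SFT can be prescribed independently.

\paragraph{\em Graphs with two lengths.}
The first ingredient is a graph that satisfies two versions of Kraft's equality for prefix codes. It is constructed in the appendix. We write $\ter(e)$ for the terminal vertex of an edge or path $e$.

\begin{lemma}\label{l:codes}
Let $\lambda,\lambda'>1$ be Perron numbers. There exist a strongly connected graph $G$, functions $a,b$ from its edges to the positive integers, and positive functions $r,r'$ on its vertices, such that:
\begin{enumerate}
\item for every vertex $s$, summing over the edges $e$ that leave $s$,
\[\sum_e\lambda^{-a(e)}r(\ter(e))=r(s)\qquad\text{and}\qquad\sum_e(\lambda')^{-b(e)}r'(\ter(e))=r'(s);\]
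\item the vectors $(a(e),b(e))$, where $e$ ranges over the loops of $G$, generate $\Z^2$.
\end{enumerate}
\end{lemma}

We extend $a$ and $b$ to paths by addition. Fix a vertex $s$ and an integer $N\ge1$. Let $\mathcal P_N(s)$ be the set of paths from $s$ that are stopped as soon as their $a$-length reaches or exceeds $N$. Every infinite path from $s$ has exactly one prefix in $\mathcal P_N(s)$. Iterating the first identity therefore gives $\sum_{w\in\mathcal P_N(s)}\lambda^{-a(w)}r(\ter(w))=r(s)$. Since $a(w)=N+O(1)$ in this sum,
\begin{equation}\label{e:count}
\#\mathcal P_N(s)=\Theta(\lambda^N).
\end{equation}
The same holds with $b$ and $\lambda'$ in place of $a$ and $\lambda$.

\paragraph{\em Tilings.}
We take the product of two copies of the edge shift of $G$ and deform its square tiles, a change of shape in the sense of~\cite{CS06}. Given bi-infinite paths $u$ and $v$ of $G$, let $\varphi,\psi:\R\to\R^2$ be the curves that vanish at $0$, are affine between consecutive integers, and satisfy
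\[\varphi(k+1)-\varphi(k)=\bigl(a(u_k),\,b(u_k)\bigr),\qquad\psi(l+1)-\psi(l)=\bigl(a(v_l),\,-b(v_l)\bigr).\]
The curve $\varphi$ is the graph of an increasing homeomorphism of $\R$. For any $z\in\R^2$, the curve $z-\psi$ is the graph of a decreasing one, so it meets $\varphi$ exactly once. Thus $(s,t)\mapsto\varphi(s)+\psi(t)$ is a bijection of $\R^2$. For $o\in\Z^2$, the parallelograms
\[o+\varphi([k,k+1])+\psi([l,l+1])\qquad(k,l\in\Z),\]
where the intervals are real, tile the plane. We give the tile $(k,l)$ the label $(u_k,v_l)$.

Let $X$ be the set of labelled tilings obtained from all choices of $u$, $v$ and $o$. Two tilings are close when they agree on a large ball around the origin. The group $\Z^2$ acts on $X$ by translations. Let $S$ and $T$ be the translations by $(-1,0)$ and $(0,-1)$.

\begin{proposition}\label{p:tiling}
The systems $(X,S)$ and $(X,T)$ are SFT, of entropies $\log\lambda$ and $\log\lambda'$ respectively.
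\end{proposition}
\begin{proof}
The line $\R\times\{1/2\}$ contains no vertex of any tiling. In the coordinates $(s,t)$ above, it is the graph of an increasing homeomorphism of $\R$. From left to right it therefore crosses a sequence of tiles $(k,l)$ in which each step increases exactly one index by $1$, and in which both indices take all integer values. This sequence of tiles determines the tiling.

The \emph{type} of a tile is the triple $(e,f,y)$ formed by its label and the height $y$ of its left vertex. Its top, bottom and right vertices have heights $y+b(e)$, $y-b(f)$ and $y+b(e)-b(f)$. The tile meets the line if and only if $-b(e)<y\le b(f)$, so finitely many types occur along the line. The type of the next tile is
\[\begin{cases}
(e',f,\ y+b(e))&\text{if }y+b(e)-b(f)\le0,\\
(e,f',\ y-b(f))&\text{otherwise,}
\end{cases}\]
where $e'$ follows $e$ in $G$ and $f'$ follows $f$. The left vertex moves to the right by $a(e)$ in the first case and by $a(f)$ in the second. We call this number the \emph{length} of the transition.

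These transitions form a finite graph $G^*$. In any bi-infinite path of $G^*$, both kinds of transition occur infinitely often in both directions, because $y$ is bounded. Such a path therefore spells two bi-infinite paths $u$ and $v$ of $G$, and it comes from a tiling that is unique up to horizontal translation. Subdivide each transition into as many edges as its length. We obtain a bijection from the resulting edge shift to $X$, which carries $\sigma$ to $S$. It is continuous, since any finite patch of a tiling is determined by a finite part of the path. So $X$ is compact and $(X,S)$ is an SFT.

A finite path of $G^*$ of length $N$ is determined by its first type and by the two paths of $G$ that it spells. Their $a$-lengths add up to $N+O(1)$. By~\eqref{e:count}, there are $O(N\lambda^N)$ possibilities, so the entropy of $S$ is at most $\log\lambda$.

Conversely, the $b$-length takes $O(N)$ values on $\mathcal P_N(s)$. So some subset of $\mathcal P_N(s)$, of size at least a constant times $\lambda^N/N$, has constant $b$-length. Take any $u',v'$ in this subset, with $k$ and $l$ edges respectively. Extend them to bi-infinite paths in which they start at index $0$, and take $o=0$. The tiles $(0,0)$ and $(k,l)$ both have their left vertex at height $0$, so both meet the line. The path of $G^*$ between them has length $a(u')+a(v')=2N+O(1)$, and it determines $(u',v')$. The number of these paths is at least a constant times $\lambda^{2N}/N^2$. So the entropy of $S$ is at least $\log\lambda$.

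For $T$, reflect the plane in the diagonal. This gives tilings of the same form, with $a$ and $b$ exchanged and with $v$ read backwards. Reversal preserves the number of paths of given $a$-length and $b$-length. The same proof therefore shows that $(X,T)$ is an SFT of entropy $\log\lambda'$.
\end{proof}

\begin{lemma}\label{l:mixing}
Both $S$ and $T$ are mixing.
\end{lemma}
\begin{proof}
If $u$ and $v$ are periodic, the tiling has two independent periods in $\Z^2$, so it is periodic for $S$. Such tilings are dense because $G$ is strongly connected. An SFT with dense periodic points is a finite disjoint union of irreducible SFT. Hence, for a suitable $k\ge1$, the irreducible components of $S^k$ are mixing and form a finite clopen partition of $X$. The action of $\Z^2$ commutes with $S^k$, so it permutes these components.

If $u$ and $v$ each contain all finite paths of $G$, the tiling has a dense $\Z^2$-orbit. So $\Z^2$ permutes the components transitively. Since $\Z^2$ is abelian, they all have the same stabilizer, which contains every period of every tiling. If $u$ repeats a loop $e$, the tiling has the period $(a(e),b(e))$. By Lemma~\ref{l:codes}(2), the stabilizer is all of $\Z^2$. There is thus a single component, and $S$ is mixing. The argument for $T$ is the same.
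\end{proof}

Together with Lind's theorem, the last two statements describe all possible pairs of entropies.

\begin{theorem}\label{t:entropy}
Let $\lambda,\lambda'>1$ be real numbers. There exist two commuting mixing SFT of entropies $\log\lambda$ and $\log\lambda'$ if and only if $\lambda$ and $\lambda'$ are Perron numbers.
\end{theorem}

\begin{example}
Let $G$ have one vertex and three loops, with $a=(1,1,1)$ and $b=(1,2,2)$. The conditions of Lemma~\ref{l:codes} hold for $\lambda=3$ and $\lambda'=2$. We obtain commuting mixing SFT of entropies $\log3$ and $\log2$, although no powers of the full shifts with these entropies can commute.
\end{example}

\section{Conclusions}

Faithful traces obey arithmetic restrictions that survive the passage to powers, and this refutes the Commuting Powers Conjecture. For two full shifts, one of them on an even alphabet, the only restriction on large powers is parity. For general mixing SFT, no restriction can be read from the two entropies alone.

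We have not classified all pairs of full shifts on odd alphabets. In particular, we do not know whether $\Omega_m$ and $\Omega_n$ can commute for some coprime $m,n\ge2$. The powers of $\Omega_3$ and $\Omega_{35}$ are a test case, since neither Section~\ref{s:obs} nor Section~\ref{s:full} decides it.

Theorem~\ref{t:det} says nothing when $D(\Gamma)=D(\Sigma)=0$. It would be interesting to know whether the conjecture holds under this additional assumption, or whether Lemma~\ref{l:transfer} has an extension to general SFT that excludes further pairs.

\appendix

\section{Markov chains}

\begin{proof}[Proof of Lemma~\ref{l:conj}]
A stationary process is a Markov chain of finite order if and only if, for some $n$, its past and its future are independent given its letters in $[-n,n]$. Let $y$ be a chain of order $k$ and let $y'$ be its image. Let $r$ be a common radius for the conjugacy and its inverse, and put $I=[-r-k,r+k]$ and $n=2r+k$.

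The sequences $y'_{(-\infty,0]}$ and $y'_{[0,+\infty)}$ are functions of $y_{(-\infty,r]}$ and $y_{[-r,+\infty)}$ respectively. So they are independent given $y_I$. They remain independent if we also condition on $y'_{[-n,0]}$ and $y'_{[0,n]}$, since each of these is a function of one of the two sequences. But $y_I$ is a function of $y'_{[-n,n]}$. So the two sequences are independent given $y'_{[-n,n]}$ alone.
\end{proof}

\section{Sums of divisors}

\begin{proof}[Proof of Lemma~\ref{l:sums}]
Choose $L\ge3$ such that $d=g^{L-2}-1$ is at least $2C$, and write $\delta=\delta(g)$. Since $g\equiv1\pmod\delta$, the number $\delta$ divides $d$, and the integers $M'=M/g^L$ and $N'=N/g^L$ are congruent modulo $\delta$. Let $\tau=\min(M',N')$, and choose an integer $s\equiv M'\pmod\delta$ with $|s-2\tau/3|\le\delta$. It suffices to write each of $M'$ and $N'$ as a sum of exactly $s$ divisors of $g^{L-2}$. By symmetry we treat only $M'$.

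The numbers $p-1$, for the primes $p\mid g$, have gcd $\delta$. So there is an integer $f\ge0$ such that every multiple of $\delta$ that is at least $f$ is a sum of such numbers. When $\tau$ is large, $M'-s\ge f$, and we can write
\[M'-s=kd+\rho\qquad\text{with }k\ge0\text{ and }f\le\rho<f+d.\]
Here $\rho$ is a multiple of $\delta$. So $M'-s$ is a sum of at most $k+\rho$ numbers of the form $q-1$, with $q$ a divisor of $g^{L-2}$. Moreover $k\le M'/(2C)\le\tau/2$, so $k+\rho\le s$ when $\tau$ is large. Add terms with $q=1$ until there are exactly $s$ of them. The corresponding divisors $q$ then have sum $M'$.
\end{proof}

\section{Prefix codes}

\begin{proof}[Proof of Lemma~\ref{l:codes}]
By Lind's theorem there are primitive graphs $G_0$ and $G_0'$ of spectral radii $\lambda$ and $\lambda'$. Let $V$ and $V'$ be their vertex sets, and let $r$ and $r'$ be positive right eigenvectors.

A \emph{code} at a vertex $s$ is a finite set $\mathcal W$ of nonempty paths from $s$ such that every infinite path from $s$ has exactly one prefix in $\mathcal W$. For a code in $G_0$, extending all its paths to a common length shows that
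\begin{equation}\label{e:kraft}
\sum_{w\in\mathcal W}\lambda^{-|w|}r(\ter(w))=r(s).
\end{equation}
The same holds in $G_0'$, with $\lambda'$ and $r'$.

Let $k=2\max(\#V,\#V')+1$. We claim that, for all large $n$, each vertex $s$ of either graph has a code $\mathcal W_s$ with the following property: for every vertex $t$ of that graph and every $\varepsilon\in\{0,1\}$, it contains at least $k$ paths of length $n+\varepsilon$ that end at $t$. Indeed, the spectral radius exceeds $1$, so there are as many distinct paths from $s$ of some common length as we need. By primitivity, each can be extended to the required length and endpoint. We complete the code with all paths of length $n+1$ from $s$ that have no prefix among those already chosen.

Next we give all the codes the same size. Choose $w\in\mathcal W_s$ ending at $s$. Replacing $w$ with the set $w\mathcal W_s$ gives a code with $\#\mathcal W_s-1$ more elements. We can repeat this at $ww$, then at $www$, and so on. This produces codes of every size $1+j(\#\mathcal W_s-1)$ with $j\ge1$, all of which contain $\mathcal W_s\setminus\{w\}$. Taking a common multiple of the numbers $\#\mathcal W_s-1$, we may therefore assume that the codes at all vertices of both graphs have equal size. The property above still holds with $k-1$ in place of $k$.

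For each $(s,s')\in V\times V'$, choose a bijection from $\mathcal W_s$ to $\mathcal W_{s'}$ as follows. For all $(t,t')\in V\times V'$ and $\varepsilon,\varepsilon'\in\{0,1\}$, match a path of length $n+\varepsilon$ ending at $t$ with a path of length $n+\varepsilon'$ ending at $t'$. There are enough paths for this, by the choice of $k$. Match the remaining paths arbitrarily.

Let $G$ have vertex set $V\times V'$. For each matched pair $(w,w')$ at $(s,s')$, it has an edge $e$ from $(s,s')$ to $(\ter(w),\ter(w'))$, with $a(e)=|w|$ and $b(e)=|w'|$. Any vertex is joined to any vertex by an edge, so $G$ is strongly connected. Regard $r$ and $r'$ as functions of the first and the second coordinate respectively. Then condition~(1) is~\eqref{e:kraft}. Finally, $G$ has loops with vectors $(n,n)$, $(n+1,n)$ and $(n,n+1)$, which gives condition~(2).
\end{proof}

\end{document}
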